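\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\s}{\mathscr}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}

\begin{document}

\title[Weil restriction and the Greenberg functor]{Weil restriction and the Greenberg functor over arbitrary residue fields}
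\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G20, 13F35; Secondary 14L15}
\keywords{Greenberg realization, Weil restriction, imperfect fields, Cohen rings}

\begin{abstract}
Bertapelle and Gonz\'alez-Avil\'es showed that the Greenberg functor of a truncated discrete valuation ring commutes with Weil restriction, for admissible schemes and, in unequal characteristics, perfect residue fields. We prove such a formula for all finite flat extensions of artinian local rings, all residue fields and all algebraic stacks, without passing to perfections. We also determine exactly which local homomorphisms satisfy it. Over an imperfect field the functor depends on an auxiliary integer. We show that this cannot be avoided, and that at infinite level relative perfection is forced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be an artinian local ring whose residue field $k$ has characteristic $p>0$. When $k$ is perfect, Greenberg \cite{gre} attached to an $R$-scheme $Z$ a $k$-scheme $\Gr^R(Z)$ with set of rational points $Z(R)$. When $pR=0$, Weil restriction to a coefficient field plays the same role. Extending a result of Nicaise and Sebag \cite[Theorem 4.1]{ns}, Bertapelle and Gonz\'alez-Avil\'es \cite[Theorem 13.3]{bga} obtained the formula
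\begin{equation}\label{old}
\Gr^R(\Res_{R'/R}(Z))\simeq\Res_{k'/k}(\Gr^{R'}(Z)).
\end{equation}
In their theorem $R\to R'$ is a truncation of a finite extension of discrete valuation rings, with residue extension $k'/k$. The field $k$ is perfect in unequal characteristics. Further, $Z$ is an \emph{admissible} $R'$-scheme, i.e., any $[k':k]_{\rm sep}$ of its points lie in an affine open subscheme.

Imperfect residue fields with $[k:k^p]<\infty$ were treated later by Bertapelle and Suzuki \cite{bs}, who defined a relatively perfect Greenberg transform by means of Kato's canonical liftings \cite{ka}. For that transform the analog of \eqref{old} follows from the uniqueness of canonical liftings, but relative perfection destroys both nilpotents and finiteness. In \cite[\S7]{bs} they also define, at finite level, an $r$-twisted transform before relative perfection, which they study through Schoeller's Cohen ring schemes \cite{sch} (see also \cite{kr}). We use a variant $\Gr^R_{(r)}$ of the twisted transform, and claim no novelty for the idea behind it. It is defined for $r$ at least an explicit integer $r(R)$, takes its values over the subfield $k_r=k^{p^r}$, and equals $\Gr^R$ when $k$ is perfect.

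We show that, for \emph{every} finite flat homomorphism $R\to R'$ of artinian local rings, every $r\geq r(R')$ and every scheme, algebraic space or algebraic stack $Z$ over $R'$,
\begin{equation}\label{new}
\Gr^R_{(r)}(\Res_{R'/R}(Z))\simeq\Res_{k'_r/k_r}(\Gr^{R'}_{(r)}(Z)).
\end{equation}
The extension $k'/k$ may be inseparable. If $[k:k^p]<\infty$, both sides are algebraic, and they are of finite type if $Z$ is. See Corollary \ref{cor}. This is a case of our main result, Theorem \ref{main}, which gives a necessary and sufficient condition for the formula to hold along an arbitrary local homomorphism, neither finite nor flat in general.

One would prefer a single functor of finite type for each $R$, with no integer $r$ and no condition on $[k:k^p]$. We prove that this is impossible. If $k$ is imperfect, no ring scheme of finite type over $k$ with ring of points $R$ satisfies \eqref{old} for all finite flat extensions (Theorem \ref{nogo}), and the bound $r\geq r(R')$ cannot be lowered in general (Example \ref{sharp}). The same example shows that the equal characteristic case of \eqref{old} needs compatible coefficient fields, which do not always exist. If $pR\neq0$, a Greenberg algebra of finite type over $k$ exists only when $[k:k^p]<\infty$ (Theorem \ref{pdeg}). Finally, Bertapelle and Suzuki remark that, at infinite level over an imperfect field, the relatively perfect transform ``seems to be the only possible construction'' \cite[\S1.2]{bs}. Theorem \ref{inf} confirms this in the following form: every tower of smooth Greenberg algebras has a relatively perfect limit.

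The paper is organized as follows. Section \ref{pre} introduces Witt structures, which cover both coefficient fields and the $W(k)$-algebra structure of the perfect case. Section \ref{ga} computes the graded pieces of the associated Greenberg algebra on arbitrary algebras; the main theorem rests on this computation. Section \ref{gf} deals with representability and Section \ref{wr} with Weil restriction. The negative results occupy Sections \ref{imp} and \ref{lim}.

\section{Preliminaries}\label{pre}

\subsection{Generalities}
Rings are commutative. Unless stated otherwise, $R$ and $R'$ are artinian local rings with residue fields $k$ and $k'$ of characteristic $p$, and $\mm$ is the maximal ideal of $R$. We write $k^{\rm s}$ for a separable closure of $k$ and $R^{\rm sh}$ for the strict henselization of $R$, and we set
\[
\gr_p(R)=\textstyle\bigoplus_{j\geq0}p^jR/p^{j+1}R.
\]
An \emph{$R$-functor} is a functor from $R$-algebras to sets or groupoids. Schemes, algebraic spaces and algebraic stacks, in the sense of \cite{sp}, are regarded as such. For any ring homomorphism $S\to S'$ and $S'$-functor $Z$, the Weil restriction $\Res_{S'/S}(Z)$ is the $S$-functor $A\mapsto Z(A\otimes_SS')$.

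The Frobenius endomorphism is denoted by $\Fr$. An algebra $A$ over a field $F$ is \emph{relatively perfect} if the relative Frobenius $F\otimes_{\Fr,F}A\to A$ is bijective.

\subsection{Witt vectors}
Let $A$ be an $\mathbb F_p$-algebra. In $W(A)$ we have \cite[Chapter 0, \S1]{ill}
\begin{equation}\label{witt}
\begin{gathered}
pV^j[a]=V^{j+1}[a^p],\qquad [c]\,V^j[a]=V^j[c^{p^j}a],\\
V^iW(A)\cdot V^jW(A)\subseteq V^{i+j}W(A),
\end{gathered}
\end{equation}
and $a\mapsto V^j[a]$ induces an additive bijection $A\to V^jW(A)/V^{j+1}W(A)$. By repeatedly adjoining $p$-th roots one obtains a faithfully flat $A$-algebra $B$ with $B=B^p$ \cite[Lemma 0.1]{lip}. For such a $B$ we have $V^jW(B)=p^jW(B)$. Recall also that, if $J$ is an ideal containing $p$ in any ring, then
\begin{equation}\label{cong}
u\equiv v \bmod J\quad\Longrightarrow\quad u^{p^s}\equiv v^{p^s}\bmod J^{s+1}.
\end{equation}

\subsection{Witt structures}
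Let $r(R)$ be the least integer $r\geq 0$ such that
\begin{equation}\label{rR}
p^ix^{p^{r-i}}=0\qquad\text{for all $x\in\mm$ and $0\leq i\leq r$}.
\end{equation}
Then \eqref{rR} holds for every $r\geq r(R)$, and $r(R)\leq N-1$ if $\mm^N=0$. Let $r\geq r(R)$. Taking $x=p$ and $i=r$, we see that $p^{r+1}R=0$. As in \cite{ka}, the $r$-th ghost component $W(R)\to R$ factors through $W(k)$. Composing with the inverse of $\Fr^r\colon W(k)\overset{\sim}{\to}W(k_r)$, we obtain a ring homomorphism $\theta_r\colon W(k_r)\to R$. It kills $V^{r+1}W(k_r)$ and satisfies
\begin{equation}\label{theta}
\theta_r(V^i[b^{p^r}])=p^i\,\tilde b^{\,p^{r-i}}\qquad(0\leq i\leq r),
\end{equation}
where $\tilde b\in R$ is any lifting of $b\in k$. By \eqref{theta}, the maps $\theta_r$ commute with local homomorphisms.

A \emph{Cohen ring} of a field $E$ of characteristic $p$ is a complete discrete valuation ring $C$ with uniformizer $p$ and residue field $E$. It exists, and $C_m=C/p^mC$ is formally smooth over $\mathbb Z/p^m$ \cite[Theorems 29.1 and 28.10]{mat}. Note that $r(C_m)=m-1$.

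\begin{definition}\label{ws}
A \emph{Witt structure} on $R$ is a pair $(F,\theta)$, where $F$ is a subfield of $k$ and $\theta$ is a ring homomorphism which admits a factorization
\[
W(F)\overset{\sigma}{\longrightarrow}C_m\overset{\iota}{\longrightarrow}R.
\]
Here $m\geq1$, $C$ is a Cohen ring of a subfield $E\subseteq k$ such that $F\subseteq E^{p^{m-1}}$, the map $\iota$ lifts the inclusion $E\subseteq k$, and $\sigma$ is the restriction of the map $\theta_{m-1}$ of the ring $C_m$.
\end{definition}

\begin{examples}\label{exs}\indent
\begin{enumerate}
\item[(a)] If $r\geq r(R)$, then $(k_r,\theta_r)$ is a Witt structure. Indeed, take $E=k$ and $m=r+1$, and obtain $\iota$ from formal smoothness. If $k$ is perfect, $\theta_r$ is the usual map $W(k)\to R$.
\item[(b)] If $pR=0$, every subfield $F$ of $R$ defines a Witt structure, with $E=F$ and $m=1$.
\item[(c)] If $(F,\theta)$ is a Witt structure on $R$ and $\varphi\colon R\to R'$ is a local homomorphism, then $(F,\varphi\theta)$ is a Witt structure on $R'$.
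\end{enumerate}
\end{examples}

\section{Greenberg algebras}\label{ga}

Fix a Witt structure $(F,\theta)$ on $R$ and a factorization as in Definition \ref{ws}. The following construction is modeled on \cite[Appendix A]{lip}. For a $C_m$-module $M$ and an $F$-algebra $A$, let $\s M(A)$ be the quotient of $M\otimes_{W(F)}W(A)$ by the submodule of those elements which vanish in $M\otimes_{W(F)}W(B)$ for some faithfully flat $A$-algebra $B$. This is functorial in $A$ and $M$ and commutes with direct sums in $M$. Further, $\s M(A)\to\s M(B)$ is injective when $B$ is faithfully flat over $A$. For $M=R$ we obtain a functor $\s R$ with values in $R$-algebras, the \emph{Greenberg algebra} of $(R,F,\theta)$. It does not depend on the factorization.

Let $\Fil^j\subseteq\s M(A)$ be the subgroup generated by the elements $x\otimes V^jw$. If $p^jx=0$, then $x\otimes V^jw=0$ in $\s M(A)$, because $V^jw$ becomes divisible by $p^j$ over a faithfully flat $A$-algebra. Hence $\Fil^m=0$ and, for $y=p^jx\in p^jM$ and $a\in A$, the element
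\[
\langle y,a\rangle_j=x\otimes V^j[a]\in\Fil^j
\]
does not depend on the choice of $x$. If $a=\alpha^{p^j}$ in an $A$-algebra $B$, its image in $\s M(B)$ is $y\otimes[\alpha]$. By \eqref{witt},
\begin{equation}\label{symb}
\langle py,a\rangle_j=\langle py,a^p\rangle_{j+1}.
\end{equation}

Let $L_j(M)$ be the group $p^jM/p^{j+1}M$, with $c\in F$ acting by
\begin{equation}\label{act}
c*(p^jx)=\sigma(V^j[c])\,x.
\end{equation}
It is zero for $j\geq m$. For $j<m$, \eqref{theta} shows that \eqref{act} is multiplication by $c^{1/p^j}\in E$. Thus $L_j(M)$ is an $F$-vector space. The action of $F$ on $L_j(R)$ depends only on $\theta$ and commutes with that of $R$.

\begin{proposition}\label{key}
For every $F$-algebra $A$ and every $j\geq0$, the rule $y\otimes a\mapsto\langle y,a\rangle_j$ defines an isomorphism
\[
L_j(M)\otimes_FA\overset{\sim}{\longrightarrow}\Fil^j\s M(A)/\Fil^{j+1}\s M(A).
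\]
It is $R$-linear if $M=R$.
\end{proposition}
\begin{proof}
We may assume that $j<m$. Modulo $\Fil^{j+1}$, the symbol is biadditive and, by \eqref{symb}, vanishes for $y\in p^{j+1}M$. Let $c\in F$ and write $a=\alpha^{p^j}$ in a faithfully flat $A$-algebra. Then
\[
\langle p^jx,ca\rangle_j=x\otimes V^j[c]\,[\alpha]=\sigma(V^j[c])x\otimes[\alpha]=\langle\sigma(V^j[c])x,a\rangle_j.
\]
Thus the map is well defined. Surjectivity and $R$-linearity are clear.

Every module over the artinian principal ideal ring $C_m$ is a direct sum of cyclic modules. To prove injectivity we may therefore assume that $M=C_n$ with $j<n\leq m$. The ideal $J=\ker[W_n(E)\to E]$ satisfies $J^n=0$. By formal smoothness, there is a homomorphism $\tau\colon C_n\to W_n(E)$ which lifts the identity of $E$. For $b\in E$ and $i<m$, \eqref{cong} and the equality $p^iJ^{m-i}=0$ give
\[
\tau\big(p^i\,\tilde b^{\,p^{m-1-i}}\big)=p^i[b^{p^{m-1-i}}]=V^i[b^{p^{m-1}}].
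\]
By \eqref{theta}, this means that $\tau$ is a homomorphism of $W(F)$-algebras for the natural map $W(F)\to W_n(E)$. We obtain a ring homomorphism
\[
C_n\otimes_{W(F)}W(A)\to W_n(E\otimes_FA).
\]
It factors through $\s M(A)$, since its target injects into $W_n(E\otimes_FB)$ when $B$ is faithfully flat over $A$. It maps $\Fil^{j+1}$ into the image of $V^{j+1}$ and, modulo that image, sends $\langle p^jx,a\rangle_j$ to $V^j[\bar x^{p^j}\otimes a]$, where $\bar x\in E$ is the class of $x$. Now the map $L_j(C_n)\to E$, $p^jx\mapsto\bar x^{p^j}$, is $F$-linear and injective. It remains injective after tensoring with $A$, and the proposition follows.
\end{proof}

For a functor $\s S$ from $F$-algebras to $R$-algebras, set
\[
\Lie\s S=\ker[\s S(F[\varepsilon])\to\s S(F)]\qquad(\varepsilon^2=0).
\]
Then $\s S(F[\varepsilon])=\s S(F)\oplus\Lie\s S$ as $R$-modules.

\begin{corollary}\label{basic}\indent
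\begin{enumerate}
\item[(i)] $\s R(F)=R$, and $\Lie\s R\simeq\gr_p(R)$ as $R$-modules.
\item[(ii)] The natural map $\rho_A\colon\s R(A)\to k\otimes_FA$ is surjective with nilpotent kernel.
\item[(iii)] If $[k:F]<\infty$, then $\s R$ is a ring scheme whose underlying scheme is an affine space over $F$ of dimension
\[
\textstyle\sum_{j<m}\,[k_j:F]\cdot\mathrm{length}_R(p^jR/p^{j+1}R).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The map $R\to\s R(F)$ sends $y\in p^jR$ to $\langle y,1\rangle_j$. It is therefore bijective on graded pieces, hence bijective. By \eqref{symb}, $y\mapsto\langle y,\varepsilon\rangle_j$ defines an $R$-linear map $L_j(R)\to\Lie\s R$. The resulting map $R\oplus\bigoplus_jL_j(R)\to\s R(F[\varepsilon])$ is again bijective on graded pieces, which proves (i). Assertion (ii) holds because $\s R(A)/\Fil^1=(R/pR)\otimes_FA$ and $(\Fil^1)^m\subseteq\Fil^m=0$. For (iii), choose elements $y_{ji}\in p^jR$ lifting an $F$-basis of $L_j(R)$. By the proposition, each element of $\s R(A)$ is uniquely of the form $\sum\langle y_{ji},a_{ji}\rangle_j$ with $a_{ji}\in A$. The dimension is as stated since $[k:F^{1/p^j}]=[k_j:F]$.
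\end{proof}

By (iii), if $[k:F]<\infty$ then $\s R$ is the fpqc sheaf associated to $A\mapsto R\otimes_{W(F)}W(A)$. In particular, if $k$ is perfect, Example \ref{exs}(a) gives the classical Greenberg algebra. In Example \ref{exs}(b) we have $\s R(A)=R\otimes_FA$. Thus both types of Greenberg algebra in \cite{bga} are included.

\begin{lemma}\label{et}
Let $A\to B$ be an \'etale homomorphism of $F$-algebras. Then $\s R(B)$ is \'etale over $\s R(A)$ and its base change along $\rho_A$ is $k\otimes_FB$. Further, $\s R(B)\otimes_{\s R(A)}\s R(A')=\s R(B\otimes_AA')$ for every $A$-algebra $A'$.
\end{lemma}
\begin{proof}
By \cite[Chapter 0, Proposition 1.5.8]{ill}, $W_m(B)$ is \'etale over $W_m(A)$ and $W_m(B)\otimes_{W_m(A)}A=B$. By \eqref{witt}, $w\in W_m(A)$ acts on $L_j(R)\otimes_FA$ as multiplication by $w_0^{p^j}$. Hence the map $\s R(A)\otimes_{W_m(A)}W_m(B)\to\s R(B)$ is given on graded pieces by
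\[
L_j(R)\otimes_F(A\otimes_{\Fr^j,A}B)\to L_j(R)\otimes_FB,\quad y\otimes a\otimes b\mapsto y\otimes ab^{p^j}.
\]
This is bijective because $B$ is \'etale over $A$, whence the first assertion. The two sides of the last formula are \'etale over $\s R(A')$ and agree modulo the nilpotent ideal $\ker\rho_{A'}$.
\end{proof}

\begin{remark}
In Example \ref{exs}(a), let $A$ be relatively perfect over $F=k_r$ and take $M=C_m$. For $j<r$, multiplication by $p$ between consecutive graded pieces of $\s M(A)$ is the map $k_j\otimes_FA\to k_{j+1}\otimes_FA$, $x\otimes a\mapsto x^p\otimes a^p$. This is a base change of the relative Frobenius, so it is bijective. Hence $\Fil^j=p^j\s M(A)$ and $\s M(A)$ is flat over $C_m$. Decomposing $R$ into cyclic modules, we find that $\s R(A)=R\otimes_{C_m}\s M(A)$. Thus $\s R(A)$ is a flat lifting of $k\otimes_FA$ to $R$, i.e., it is Kato's canonical lifting \cite[\S3]{bs}. The relatively perfect theory is therefore recovered by restricting to such algebras $A$.
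\end{remark}

\section{The Greenberg functor}\label{gf}

For a functor $\s S$ from $F$-algebras to $R$-algebras and an $R$-functor $Z$, define an $F$-functor by
\[
\Gr^{\s S}(Z)(A)=Z(\s S(A)).
\]
Clearly $\Gr^{\s S}$ commutes with projective limits. If $\s R$ is the Greenberg algebra of $(R,F,\theta)$, we write $\Gr^\theta=\Gr^{\s R}$. For $r\geq r(R)$ we set $\Gr^R_{(r)}=\Gr^{\theta_r}$.

The next statement is proved by standard arguments. Compare \cite[\S\S7, 9]{bga} for schemes and \cite{su} for arithmetic jets of stacks.

\begin{proposition}\label{rep}
Assume that $[k:F]<\infty$.
\begin{enumerate}
\item[(i)] If $Z$ is an affine scheme (respectively, an algebraic space, an algebraic stack) over $R$, then so is $\Gr^\theta(Z)$ over $F$. If moreover $Z$ is of finite type, then so is $\Gr^\theta(Z)$.
\item[(ii)] If $Z$ is a scheme in which any $[k:F]_{\rm sep}$ points lie in an affine open subscheme, then $\Gr^\theta(Z)$ is a scheme.
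\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Gr=\Gr^\theta$. An affine $Z$ is the equalizer of two morphisms $\mathbb A^I_R\rightrightarrows\mathbb A^J_R$, with $I$ and $J$ finite if $Z$ is of finite type. Then $\Gr(Z)$ is the equalizer of $\s R^I\rightrightarrows\s R^J$, which settles the affine case. In general $\Gr(Z)$ satisfies \'etale descent, by Lemma \ref{et} and Corollary \ref{basic}.

Let $Z$ be an algebraic space. By \cite[Tag 05Y8]{sp}, $Y=\Res_{k/F}(Z_k)$ is an algebraic space, and the affine schemes $\Res_{k/F}(U_k)$, for $U$ affine and \'etale over $Z$, form an \'etale covering of $Y$. The maps $\rho_A$ define a morphism $\Gr(Z)\to Y$. Since $\ker\rho_A$ is nilpotent, its pullback to $\Res_{k/F}(U_k)$ is the affine scheme $\Gr(U)$. By descent, $\Gr(Z)\to Y$ is affine, so $\Gr(Z)$ is an algebraic space. Under the hypothesis of (ii), $Y$ is a scheme \cite[\S2.7]{bga}, and (ii) follows.

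Now let $Z$ be an algebraic stack and let $X\to Z$ be representable by algebraic spaces. An $A$-point of $\Gr(Z)$ is a morphism $T=\spec\s R(A)\to Z$. The fiber of $\Gr(X)\to\Gr(Z)$ over it is $\Gr(X\times_ZT)\times_{\Gr(T)}\spec A$, which is an algebraic space. In particular, the diagonal of $\Gr(Z)$ is representable, and so is $\Gr(U)\to\Gr(Z)$ for every smooth morphism $U\to Z$ with $U$ affine. By Corollary \ref{basic}, $\s R$ commutes with filtered inductive limits and preserves surjections with nilpotent kernel. Hence $\Gr(U)\to\Gr(Z)$ is smooth. These morphisms are jointly surjective because, for $\Omega$ algebraically closed, $\s R(\Omega)$ is a nilpotent thickening of a finite product of copies of $\Omega$. Thus $\Gr(Z)$ is algebraic \cite[Tag 076U]{sp}. If $Z$ is of finite type, a single $U$ of finite type suffices.
\end{proof}

\section{Weil restriction and the Greenberg functor}\label{wr}

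In this section $\varphi\colon R\to R'$ is an arbitrary local homomorphism. We regard $k$ as a subfield of $k'$.

\begin{lemma}\label{yon}
Let $F'/F$ be a field extension, $\s S$ a functor from $F$-algebras to $R$-algebras and $\s S'$ a functor from $F'$-algebras to $R'$-algebras. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gr^{\s S}\circ\Res_{R'/R}\simeq\Res_{F'/F}\circ\Gr^{\s S'}$ on all $R'$-functors.
\item[(b)] The same holds on affine $R'$-schemes of finite type.
\item[(c)] There are isomorphisms of $R'$-algebras $\xi_A\colon\s S(A)\otimes_RR'\to\s S'(F'\otimes_FA)$, functorial in the $F$-algebra $A$.
\end{enumerate}
In this case $\xi$ induces an isomorphism of $R'$-modules $(\Lie\s S)\otimes_RR'\simeq\Lie\s S'$ which commutes with the maps induced by $\varepsilon\mapsto c\varepsilon$ for $c\in F$.
\end{lemma}
\begin{proof}
The two functors send $Z$ to $A\mapsto Z(\s S(A)\otimes_RR')$ and $A\mapsto Z(\s S'(F'\otimes_FA))$, respectively. Thus (c) implies (a), which implies (b). Given (b), the case $Z=\mathbb A^1_{R'}$ yields bijections $\xi_A$. They are homomorphisms of $R'$-algebras by naturality with respect to the projections, the sum and the product $\mathbb A^2\to\mathbb A^1$, and the constants $\mathbb A^0\to\mathbb A^1$. The last assertion follows from the decomposition $\s S(F[\varepsilon])=\s S(F)\oplus\Lie\s S$.
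\end{proof}

\begin{theorem}\label{main}
Let $(F,\theta)$ and $(F',\theta')$ be Witt structures on $R$ and $R'$ such that $F\subseteq F'$. There exists an isomorphism
\[
\Gr^\theta(\Res_{R'/R}(Z))\simeq\Res_{F'/F}(\Gr^{\theta'}(Z)),
\]
natural in the affine $R'$-scheme of finite type $Z$, if and only if
\begin{enumerate}
\item[(i)] the restriction of $\theta'$ to $W(F)$ is $\varphi\theta$, and
\item[(ii)] the canonical surjection $\gr_p(R)\otimes_RR'\to\gr_p(R')$ is bijective.
\end{enumerate}
In that case there is a canonical such isomorphism for every $R'$-functor $Z$.
\end{theorem}
\begin{proof}
Let $\s R$ and $\s R'$ be the two Greenberg algebras. For an $F$-algebra $A$, set $A'=F'\otimes_FA$.

Assume (i) and (ii). By (i), there is a natural map $R\otimes_{W(F)}W(A)\to R'\otimes_{W(F')}W(A')$. Since $A\mapsto A'$ preserves faithfully flat maps, it induces a homomorphism of $R'$-algebras
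\[
\mu_A\colon\s R(A)\otimes_RR'\to\s R'(A').
\]
Let $N^j$ be the image of $\Fil^j\s R(A)\otimes_RR'$ in the source. Then $\mu_A(N^j)\subseteq\Fil^j\s R'(A')$. Proposition \ref{key}, applied to both structures, gives maps
\[
(L_j(R)\otimes_RR')\otimes_FA\twoheadrightarrow N^j/N^{j+1}\longrightarrow L_j(R')\otimes_{F'}A'=L_j(R')\otimes_FA.
\]
Their composite is obtained by tensoring with $A$ the canonical map $L_j(R)\otimes_RR'\to L_j(R')$, which is $F$-linear by (i) and bijective by (ii). Hence both arrows are bijective. The filtrations are finite, so $\mu_A$ is an isomorphism, and Lemma \ref{yon} applies.

Conversely, let $\xi$ be as in Lemma \ref{yon}. By that lemma and Corollary \ref{basic}(i), the $R'$-modules $\gr_p(R)\otimes_RR'$ and $\gr_p(R')$ are isomorphic. They have the same finite length, whence (ii).

To prove (i), consider the two ring homomorphisms $\alpha_A,\beta_A\colon W(A)\to\s R'(A')$, where $\alpha_A$ is induced by $\xi_A$ and $\beta_A$ by $W(A)\to W(A')$. Since $\xi_F$ is an $R'$-algebra endomorphism of $R'$, it is the identity. Thus $\alpha_F=\varphi\theta$, while $\beta_F$ is the restriction of $\theta'$. Let $\rho'\colon\s R'(A')\to k'\otimes_FA$ be the reduction map. By functoriality, there is a polynomial $P\in k'[T]$ such that $\rho'\alpha_A([a])=P(a)$ for all $A$ and all $a\in A$. We have $P(a)=a$ for $a\in F$.

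Now let $A$ be the perfect closure of $F$. If $F$ is infinite, then $P=T$; if $F$ is finite, then $A=F$. In both cases $\alpha_A([a])\equiv\beta_A([a])$ modulo the nilpotent ideal $\ker\rho'$, for every $a\in A$. Applying \eqref{cong} to $[a^{1/p^s}]$ with $s$ large, we get $\alpha_A([a])=\beta_A([a])$. The elements $[a]$ generate $W(A)$ modulo any power of $p$, so $\alpha_A=\beta_A$. Since $\s R'(F')\to\s R'(A')$ is injective, $\alpha_F=\beta_F$.
\end{proof}

\begin{remark}
Condition (ii) holds if $\varphi$ is flat or if $pR=0$. It also holds for the non-flat map $W_2(\mathbb F_p)[t]/(t^2)\to W_2(\mathbb F_p)$, $t\mapsto0$. It fails for $W_2(\mathbb F_p)\to\mathbb F_p$.
\end{remark}

\begin{corollary}\label{cor}
Let $\varphi$ be finite and flat and let $r\geq r(R')$. For every $R'$-functor $Z$ there exists a canonical isomorphism
\[
\Gr^R_{(r)}(\Res_{R'/R}(Z))\simeq\Res_{k'_r/k_r}(\Gr^{R'}_{(r)}(Z)).
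\]
Assume in addition that $[k:k^p]<\infty$. If $Z$ is an admissible scheme (respectively, an algebraic space, an algebraic stack), then both sides are schemes (respectively, algebraic spaces, algebraic stacks). They are of finite type if $Z$ is.
\end{corollary}
\begin{proof}
Since $\varphi$ is injective, $r\geq r(R)$. Condition (i) of the theorem holds by \eqref{theta}, and (ii) holds by flatness. This proves the formula. Next apply the theorem to the identity map of $R'$, with the structures $(k_r,\varphi\theta_r)$ and $(k'_r,\theta_r)$. It identifies the right-hand side with $\Gr^{\varphi\theta_r}(Z)$. If $[k:k^p]<\infty$, then $k'/k_r$ is finite of separable degree $[k':k]_{\rm sep}$, and Proposition \ref{rep} completes the proof.
\end{proof}

If $k$ is perfect, the corollary is \eqref{old} for arbitrary $Z$ and arbitrary finite flat extensions. The case of compatible coefficient fields follows from the theorem and Example \ref{exs}(b).

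\section{Obstructions over imperfect fields}\label{imp}

An \emph{$R$-algebra scheme} over a field $F$ is a ring scheme $\s S$ over $F$ together with a homomorphism $R\to\s S(F)$. In this section and the next, ring schemes are not assumed to come from Witt vectors.

\begin{lemma}\label{root}
Let $l$ be a field of characteristic $p$, $q$ a power of $p$ and $f\in l[x]$ a nonconstant monic polynomial. If $c\in l$ is a $q$-th power in $l[x]/(f^q)$, then $c\in l^q$.
\end{lemma}
\begin{proof}
Let $g\in l[x]$ be such that $f^q$ divides $g^q-c=(g-c^{1/q})^q$. Then $f$ divides $g-c^{1/q}$ over an algebraic closure of $l$. Thus $c^{1/q}$ is the remainder of $g$ on division by $f$, and it lies in $l$.
\end{proof}

For $b\in k\setminus k^p$ with lifting $\tilde b\in R$, an element $\pi\in\mm$ and a power $q$ of $p$, consider
\begin{equation}\label{ext}
R'=R[x]/\big((x^q-\tilde b)^q-\pi\big).
\end{equation}
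This is a finite flat local $R$-algebra with residue field $k'=k(b^{1/q})$. If $R=\mathcal O/\pi^n$ for a discrete valuation ring $\mathcal O$ with uniformizer $\pi$, the same equation defines an extension of $\mathcal O$ which is a discrete valuation ring with uniformizer $x^q-\tilde b$. In that case \eqref{ext} is among the extensions considered in \cite{bga}.

\begin{theorem}\label{nogo}
Assume that $k$ is imperfect. Let $\s S$ be an $R$-algebra scheme over $k$ of finite type and positive dimension (the last condition is automatic if $\s S(k)=R$). Then, for every sufficiently large $q$, the extension \eqref{ext} has the following property: there is no $R'$-algebra scheme $\s S'$ over $k'$ such that
\[
\Gr^{\s S}\circ\Res_{R'/R}\simeq\Res_{k'/k}\circ\Gr^{\s S'}
\]
on affine $R'$-schemes of finite type.
\end{theorem}
\begin{proof}
The $k$-vector space $L=\Lie\s S$ is nonzero and finite-dimensional, and $R$ acts on it $k$-linearly. Let $D\subseteq\mathrm{End}_k(L)$ be the commutative $k$-algebra generated by the image of $R$, and let $l$ be a residue field of $D$. Then $l$ is a finite extension of $k$. Since $L$ is a faithful $D$-module, $\delta=\dim_l(L\otimes_Dl)$ is positive. The map $R\to l$ factors through an embedding $\psi\colon k\to l$, which need not be the inclusion.

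Let $q>\delta\,[l:k]$. Then $b^\delta\notin l^q$. Indeed, otherwise $b\in l^{q/q_0}$, where $q_0$ is the largest power of $p$ dividing $\delta$, and hence $[l:k]\geq q/q_0$.

Suppose that $\s S'$ exists. By Lemma \ref{yon}, $L\otimes_RR'\simeq\Lie\s S'$, compatibly with the actions of $k$ and $R'$. The latter is a $k'$-vector space on which $R'$ acts linearly. Multiplication by $b^{1/q}\in k'$ thus defines a $D\otimes_RR'$-linear endomorphism $X$ of $L\otimes_RR'$ with $X^q=b$. It induces an endomorphism $\bar X$ of $(L\otimes_Dl)\otimes_RR'$, which is a free module of rank $\delta$ over
\[
l\otimes_RR'=l[x]/\big((x^q-\psi(b))^q\big).
\]
Then $\det(\bar X)^q=b^\delta$, contrary to Lemma \ref{root}.
\end{proof}

\begin{example}\label{sharp}
Let $R=k$ be imperfect, let $r\geq0$, and take $q=p^{r+1}$ in \eqref{ext}. Then $r(R)=0$ and $r(R')=r+1$. The Greenberg algebra of $(R,k_r,\theta_r)$ is $A\mapsto k\otimes_{k_r}A$. We claim that \eqref{new} fails for this $r$, whichever $R'$-algebra scheme $\s S'$ over $k'_r$ is used on the right-hand side. Otherwise Lemma \ref{yon} gives $\Lie\s S'\simeq R'$, and multiplication by $b^{1/p}\in k'_r$ yields an element $X\in R'$ with $X^q=b^{p^r}$. By Lemma \ref{root}, $b\in k^p$, a contradiction. Thus the bound $r\geq r(R')$ in Corollary \ref{cor} is sharp.

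For $r=0$, the map $R\to R'$ is the reduction modulo $t$ of the extension $k[[t]]\to k[[t]][x]/((x^p-b)^p-t)$. Here \eqref{old}, read as a natural isomorphism, fails for every choice of coefficient fields. The equal characteristic case of \cite[Theorem 13.3]{bga} should therefore be understood under the assumption, implicit in its proof, that the coefficient field of $R'$ contains that of $R$.
\end{example}

Below we use freely that the rational points of a smooth scheme over a separably closed field are dense.

\begin{theorem}\label{pdeg}
Assume that $pR\neq0$. There exists a ring scheme $\s S$ of finite type over $k$ with $\s S(k^{\rm s})\simeq R^{\rm sh}$ if, and only if, $[k:k^p]<\infty$.
\end{theorem}
\begin{proof}
If $[k:k^p]<\infty$, the Greenberg algebra $\s R$ of $(R,k_r,\theta_r)$ is of finite type over $k_r\simeq k$. By Lemma \ref{et}, $\s R(k_r^{\rm s})$ is an inductive limit of \'etale $R$-algebras, and its reduction is $k\otimes_{k_r}k_r^{\rm s}=k^{\rm s}$. Hence it equals $R^{\rm sh}$.

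Conversely, let $\s S$ be given and set $K=k^{\rm s}$. Replacing $\s S$ by the closure of $\s S(K)$ in $\s S_K$, we obtain a smooth ring scheme over $K$ with the same $K$-points. Let $\s I\subseteq\s S$ be the image of multiplication by $p$, which is a smooth closed subgroup scheme. Then $\s I(K)=\s S(K)\cap p\s S(\overline K)$ is a nonzero ideal of the artinian ring $R^{\rm sh}$. It is infinite, so $\dim\s I>0$. Let $y_1,\dots,y_d$ be generators of this ideal. The homomorphism
\[
u\colon\s S^d\to\s I,\quad(s_i)\mapsto\textstyle\sum y_is_i,
\]
is surjective on $K$-points. Its differential is zero, because each $y_i$ is divisible by $p$ in $\s S(\overline K)$.

Choose a nonempty open $U\subseteq\s I$ and a smooth morphism $f\colon U\to\mathbb A^1_K$. Then $f(U(K))$ is cofinite in $K$, so it generates $K$ additively. It is also the set of values of $g=f\circ u$ on the $K$-points of the smooth scheme $u^{-1}(U)$. Since $dg=0$, on each member of a finite affine open covering $g$ is a $K$-linear combination of $p$-th powers. The values of $g$ therefore lie in a finite-dimensional $K^p$-subspace of $K$. Thus $[k:k^p]=[K:K^p]<\infty$.
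\end{proof}

\section{The infinite level}\label{lim}

Let $\mathcal O$ be a discrete valuation ring of unequal characteristics with uniformizer $\pi$, residue field $k$ and absolute ramification index $e$. If $k$ is perfect, the Greenberg algebras of the rings $\mathcal O/\pi^n$ form a projective system of smooth ring schemes whose limit is not perfect, and \eqref{old} passes to the limit \cite{bga}. We show that no such system exists if $k$ is imperfect. We will use the following theorem of Tits \cite[Theorem B.4.3]{cgp}: if a torus $T$ acts on a smooth commutative affine group $G$ killed by $p$, then $G=G^T\times G_1$, where $G_1$ is a $T$-stable vector group with a linear structure for which $T$ acts linearly.

\begin{theorem}\label{inf}
Assume that $k$ is imperfect. Let $(\s S_n)_{n\geq1}$ be a projective system of smooth ring schemes of finite type over $k$, with compatible ring isomorphisms $\s S_n(k^{\rm s})\simeq\mathcal O^{\rm sh}/\pi^n$. Then each $\s S_n$ is affine and $\varprojlim\s S_n$ is relatively perfect over $k$.
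\end{theorem}
\begin{proof}
We may assume that $k=k^{\rm s}$ and $\mathcal O=\mathcal O^{\rm sh}$. By Theorem \ref{pdeg}, $[k:k^p]<\infty$. The smooth group $\s S_n$ is killed by a power of $p$, so it is affine by Chevalley's theorem.

Let $\s S_n^i\subseteq\s S_n$ be the image of multiplication by $\pi^i$. It is smooth, and it is zero for $i\geq n$. For $i<n$, the ideal $\s S_n^i(k)$ is generated by $\pi^j$ for some $j\leq i$, and $\pi^j\in\pi^i\s S_n(\bar k)$. As $\pi$ is nilpotent and $\pi^j\neq0$ in $\s S_n(\bar k)$, this forces $j=i$. Hence $G_n^i=\s S_n^i/\s S_n^{i+1}$ is a smooth affine group killed by $p$, with
\[
G_n^i(k)=\pi^i\mathcal O/\pi^{i+1}\mathcal O\qquad(i<n).
\]
In particular $\dim G_n^i>0$ for $i<n$. The ring scheme $\s S_n$, and therefore $\mathcal O$, acts on $G_n^i$.

\emph{Step 1. For $i<n$, the $\mathcal O$-module $\Lie G_n^i$ is simple.} Write $G=G_n^i$. The roots of unity in $\mathcal O$ of order prime to $p$ form an infinite subgroup of $\s S_n^\times(k)$, whose closure is diagonalizable. Its identity component is a torus $T$ which contains such a root $\zeta\neq1$. Since $\zeta-1$ is a unit of $\mathcal O$, we have $G^T(k)=0$. By Tits's theorem, $G^T$ is smooth, hence trivial, and $G$ is a direct sum of vector groups $G_\chi$ on which $T$ acts through nontrivial characters $\chi$. Choose a weight $\chi$ such that no $\chi^{p^t}$ with $t>0$ is a weight. A $T$-equivariant homomorphism $G_\chi\to G_{\chi'}$ is given by additive polynomials whose monomials have degree $p^t$ with $\chi'=\chi^{p^t}$. Consequently $\mathcal O$ preserves $G_\chi$ and acts linearly on it. As $G(k)$ is simple, $G=G_\chi$, and thus $\Lie G\simeq G(k)$ as $\mathcal O$-modules.

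\emph{Step 2. For fixed $i$, $\dim G_n^i\to\infty$ as $n\to\infty$.} If $i+e<n$, multiplication by $p$ induces a homomorphism $G=G_n^i\to H=G_n^{i+e}$ which is bijective on $k$-points. Its differential is zero, since $\Lie\s S_n^i\to\Lie G$ is surjective and $p$ kills $\Lie\s S_n$. It therefore factors through the relative Frobenius $G\to G^{(p)}$. By adjunction we obtain a morphism $G\to\Res_{\Fr}(H)$ to the Weil restriction of $H$ along $\Fr\colon k\to k$. On $k$-points it is the given bijection, so it is dominant. Hence
\[
\dim G\geq\dim\Res_{\Fr}(H)=[k:k^p]\dim H\geq p\dim H,
\]
and the claim follows by iteration.

\emph{Step 3.} Given $n$, choose $n'>n$ such that $\dim G_{n'}^i>\dim G_n^i$ for all $i<n$. The transition map $G_{n'}^i\to G_n^i$ is $\mathcal O$-linear and bijective on $k$-points. If its differential were nonzero, it would be surjective by Step 1. The kernel would then be smooth of positive dimension and would have nonzero $k$-points, which is impossible. Thus $\Lie\s S_{n'}^i$ maps into $\Lie\s S_n^{i+1}$ for every $i\geq0$. Iterating the passage from $n$ to $n'$ a total of $n$ times, we find $N$ such that $\Lie\s S_N\to\Lie\s S_n$ is zero. Then $\s S_N\to\s S_n$ factors through the relative Frobenius of $\s S_N$.

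It follows that the relative Frobenius of the $k$-algebra $\varinjlim\Gamma(\s S_n,\s O_{\s S_n})$ is surjective. It is injective because each $\s S_n$ is smooth.
\end{proof}

\begin{thebibliography}{CGP}

\bibitem[BGA]{bga} Bertapelle, A. and Gonz\'alez-Avil\'es, C. D.: The Greenberg functor revisited. arXiv:1311.0051. (Numbering refers to the long preprint version.)

\bibitem[BS]{bs} Bertapelle, A. and Suzuki, T.: The relatively perfect Greenberg transform and cycle class maps. arXiv:2009.05084.

\bibitem[CGP]{cgp} Conrad, B., Gabber, O. and Prasad, G.: Pseudo-reductive groups. Second edition, Cambridge Univ. Press, 2015.

\bibitem[Gre]{gre} Greenberg, M. J.: Schemata over local rings. Ann. of Math. (2) {\bf 73} (1961), 624--648.

\bibitem[Ill]{ill} Illusie, L.: Complexe de de Rham--Witt et cohomologie cristalline. Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 501--661.

\bibitem[Ka]{ka} Kato, K.: Galois cohomology of complete discrete valuation fields. In: Algebraic $K$-theory, Part II. Lect. Notes in Math. {\bf 967}, Springer-Verlag, 1982, 215--238.

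\bibitem[Kr]{kr} Kraft, H.: Kommutative algebraische Gruppen und Ringe. Lect. Notes in Math. {\bf 455}, Springer-Verlag, 1975.

\bibitem[Lip]{lip} Lipman, J.: The Picard group of a scheme over an Artin ring. Publ. Math. IHES {\bf 46} (1976), 15--86.

\bibitem[Mat]{mat} Matsumura, H.: Commutative ring theory. Cambridge Univ. Press, 1986.

\bibitem[NS]{ns} Nicaise, J. and Sebag, J.: Motivic Serre invariants and Weil restriction. J. Algebra {\bf 319} (2008), 1585--1610.

\bibitem[Sch]{sch} Schoeller, C.: Groupes affines, commutatifs, unipotents sur un corps non parfait. Bull. Soc. Math. France {\bf 100} (1972), 241--300.

\bibitem[SP]{sp} The Stacks Project Authors: The Stacks project. \url{https://stacks.math.columbia.edu}.

\bibitem[Su]{su} Surendran, A.: Arithmetic jet stacks. arXiv:2611.28715.

\end{thebibliography}
\end{document}
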